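# On Factorization and the Rise of the Photon-Photon Total Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $\gamma\gamma$ total cross section from the $pp$ and $\gamma p$ cross sections in eikonal models where the photon has any number of hadronic states, of any opacity. The product rule of vector dominance is replaced by an exact, parameter-free convolution in $\ln s$. When the $e^+e^-$ continuum is included, $\sigma_{\gamma\gamma}$ rises as $\ln^4 s$. For a wide class of eikonals $\sigma_{\gamma\gamma}\sigma_{pp}/\sigma_{\gamma p}^2$ then tends to a number between $1/2$ and $3/4$, rather than to one. We compare with the final L3 data.

---

The final LEP measurements of the $\gamma\gamma$ total cross section [1,2] agree with each other, but their rise with energy depends strongly on whether the events are unfolded with PHOJET or PYTHIA. A prediction from $pp$ and $\gamma p$ data is therefore still needed. Block, Gregores, Halzen and Pancheri [3] obtained one by treating the photon as a single rescaled nucleon, present with probability $P_{\rm had}=1/240$. In their model

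$$R\equiv\frac{\sigma_{\gamma\gamma}\,\sigma_{pp}}{\sigma_{\gamma p}^2}=1 , \tag{1}$$

where $\sigma_{pp}$ is the crossing-even nucleon cross section. Block and Kaidalov [4] proved Eq. (1) for eikonals with the same opacity in all three reactions, and Block and Kang [5] fitted it to the final data. A real photon, however, contains a continuum of increasingly transparent states.

We here remove the restrictions to one state and to equal opacity. We find the exact relation that replaces Eq. (1), show that the condition of Ref. [4] is necessary, and determine the asymptotic law for a photon with a continuum.

The closest earlier result is that of Cudell, Martynov and Soyez [6], who extended the factorization of Regge residues [7] to general $j$-plane singularities. Their relation, $A_{\gamma\gamma}=A_{\gamma p}^2/A_{pp}+\text{remainder}$, leaves the remainder undetermined, and they note that for photons it may be singular. We will find a class of eikonals in which it vanishes identically, and others in which it changes the leading asymptotic term. That the continuum makes $\sigma_{\gamma p}$ rise as $\ln^3 s$ is known [8,9]. A further logarithm in $\sigma_{\gamma\gamma}$ was found in a saturation model of fixed radius [10].

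We expand each particle in eigenstates of the scattering [11] and work to lowest order in $\alpha$. With $Y=\ln(s/s_0)$,

$$\sigma_{AB}(Y)=2\int dw_A(i)\,dw_B(j)\int d^2\vec b\,\left[1-e^{-\chi^{\rm I}_{ij}}\cos\chi^{\rm R}_{ij}\right], \tag{2}$$

where $\chi=\chi^{\rm R}+i\chi^{\rm I}$ and $\chi^{\rm I}\ge0$. The proton weight $w_p$ is normalized to one. The photon weight $w_\gamma$ has total mass $P_{\rm had}$, which may be infinite.

We first give each state a radius $r_i$ and a rapidity delay $y_i$:

$$\chi_{ij}(Y,b)=\chi\!\left(Y-y_i-y_j,\ b/\sqrt{r_ir_j}\right). \tag{3}$$

The function $\chi$ is arbitrary. It may be complex and contain several partonic terms. The model of Ref. [3] has one proton state with $(r,y)=(1,0)$ and one photon state with $(r,y)=(2/3,0)$.

Equation (3) includes the Born term

$$\chi_{ij}=i\,g_ig_j\,e^{\Delta Y}\,\frac{W(b/\sqrt{A_{ij}})}{A_{ij}},\qquad A_{ij}=r_ir_j, \tag{4}$$

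with arbitrary positive couplings and radii. Here $\Delta>0$, and $W\geq0$ is bounded and falls at least exponentially. The delay is then fixed by the opacity of the state, $\lambda_i\equiv g_i/r_i=e^{-\Delta y_i}$.

Let $\sigma_0(Y)$ be the cross section generated by $\chi(Y,b)$ itself, and let $m_A$ be the distribution of $y_i$ under the weight $r_i\,dw_A(i)$. We make two convergence assumptions:

- $\sigma_0$ is locally bounded, grows at most polynomially, and is $O(e^{\Delta Y})$ as $Y\to-\infty$ for some $\Delta>0$. The last condition holds for Eq. (4), and whenever $\chi$ vanishes below a threshold.
- The delays are bounded below, and the mass of $m_A$ up to $y$ grows at most polynomially.

We write $\tilde\sigma(\omega)=\int e^{-\omega Y}\sigma(Y)\,dY$, and similarly $\tilde m(\omega)$. These transforms converge for $0<{\rm Re}\,\omega<\Delta$.

**(A)** *For every model of the form (3), and at every energy,*

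$$\int dY'\,\sigma_{\gamma\gamma}(Y')\,\sigma_{pp}(Y-Y')=\int dY'\,\sigma_{\gamma p}(Y')\,\sigma_{\gamma p}(Y-Y') . \tag{5}$$

*Equivalently $\tilde\sigma_{\gamma\gamma}=\tilde\sigma_{\gamma p}^{\,2}/\tilde\sigma_{pp}$, so the functions $\sigma_{pp}$ and $\sigma_{\gamma p}$ determine $\sigma_{\gamma\gamma}$.*

To see this, rescale $b$ in Eq. (2). The pair $(i,j)$ contributes $r_ir_j\,\sigma_0(Y-y_i-y_j)$. Denoting convolution in $Y$ by $*$, we have

$$\sigma_{AB}=m_A*m_B*\sigma_0 . \tag{6}$$

All factors are non-negative, so the integrations may be reordered. Both sides of Eq. (5) then equal $m_\gamma*m_\gamma*m_p*m_p*\sigma_0*\sigma_0$. Since $\tilde\sigma_{pp}>0$ for real $\omega$ in the strip, we may divide by it. Uniqueness of the Laplace transform fixes $\sigma_{\gamma\gamma}$ almost everywhere, and everywhere if it is continuous.

Equation (5) contains neither $P_{\rm had}$, nor the quark-counting factor, nor the overlap function. If $\chi$ has a threshold, its integrals run over a finite range. The product rule, by contrast, is exceptional.

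**(B)** *For the Born term (4), Eq. (1) holds on an interval of energies if and only if $m_\gamma$ is proportional to $m_p$.*

Sufficiency follows from Eq. (6). For necessity, put $u=e^{\Delta Y}$ and expand the exponential in Eq. (2):

$$\sigma_{AB}=\sum_{k\ge1}c_k\,a_k^Aa_k^B\,u^k,\qquad c_k=\frac{2(-1)^{k-1}}{k!}\int W^k\,d^2\vec b,\qquad a_k^A=\int\lambda^k\,dm_A .$$

The opacities are bounded and $a_1^A$ is finite, so these series converge for all $u$. With $t_k=a_k^\gamma/a_k^p$ and $C_k=c_k(a_k^p)^2\neq0$,

$$\sigma_{\gamma\gamma}\sigma_{pp}-\sigma_{\gamma p}^2=\sum_{k<k'}C_kC_{k'}\,(t_k-t_{k'})^2\,u^{k+k'} . \tag{7}$$

If the left side vanishes on an interval, every power of $u$ has zero coefficient. Suppose $k'$ is the first index with $t_{k'}\ne t_1$. The coefficient of $u^{k'+1}$ is then $C_1C_{k'}(t_1-t_{k'})^2\ne0$, a contradiction. Hence all $t_k$ are equal. The finite measures $\lambda\,dm_\gamma$ and $t_1\lambda\,dm_p$ therefore have the same moments on a bounded interval of $\lambda$, and so coincide.

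For a proton with one state, (B) says that every photon state must have the proton's opacity. This is the converse of the theorem of Ref. [4].

A simple example shows the effect of a continuum. Take a one-state proton, so that $\sigma_0=\sigma_{pp}$, and add a flat spectrum of delays to the vector mesons: $dm_\gamma=[P\,\delta(y)+\nu\,\theta(y)]\,dy$. Let $\sigma_1$ and $\sigma_2$ be the first and second integrals of $\sigma_{pp}$ over $Y$. Equation (6) gives

$$\sigma_{\gamma p}=P\sigma_{pp}+\nu\sigma_1,\qquad \sigma_{\gamma\gamma}=P^2\sigma_{pp}+2P\nu\sigma_1+\nu^2\sigma_2 ,$$

and hence

$$R=1-f^2\left(1-\frac{\sigma_{pp}\,\sigma_2}{\sigma_1^2}\right), \tag{8}$$

where $f=\nu\sigma_1/\sigma_{\gamma p}$ is the continuum's share of $\sigma_{\gamma p}$. The correction is quadratic in $f$, in line with the counting of Schuler and Sjöstrand [12]. For $f\approx0.2$ it lowers $R$ by at most 4%. For $\sigma_{pp}\propto Y^2\theta(Y)$, however, $R=1-f^2/4$ with $f\to1$, so that $R\to3/4$.

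We now show that this asymptotic failure of Eq. (1) does not depend on the scaling form (3), which we drop. Label a photon state of mass $M_i$ by $l_i=\ln(M_i^2/M_0^2)\ge0$, and put $l=0$ for proton states. Following Gribov [8], the photon weight is

$$dw_\gamma=\frac{\alpha}{3\pi}\,R_{ee}(M^2)\,\frac{dM^2}{M^2},$$

where $R_{ee}$ is the $e^+e^-$ hadronic ratio. The $\rho$, $\omega$ and $\phi$ peaks supply the usual $P_{\rm had}$. We need only that the weight below $l$ is locally finite and asymptotic to $nl$, with $n=\alpha R_{ee}(\infty)/3\pi$.

We assume that the eikonal has a high-energy exponent $E$:

$$\frac1Y\ln\chi^{\rm I}_{ij}(Y,b)-E\!\left(\frac{l_i+l_j}{Y},\frac bY\right)\to0 , \tag{9}$$

uniformly while the two arguments stay bounded. The function $E(x,z)$ is continuous, non-increasing in $x$ and strictly decreasing in $z$, with $E(0,0)>0$. We also assume that, for large $Y$ and some positive constants $C,c,\epsilon$,

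$$|\chi_{ij}|\le C\chi^{\rm I}_{ij},\qquad \chi^{\rm I}_{ij}\le Ce^{\,cY-\epsilon(l_i+l_j+b)} . \tag{10}$$

Define $\beta(x)$ by $E(x,\beta)=0$, with $\beta=0$ where $E(x,0)\le0$. It is continuous and non-increasing, and by Eq. (10) it has compact support. The pair $(i,j)$ sees a black disk of radius $Y\beta$.

**(C)** *Under these assumptions, as $Y\to\infty$,*

$$\sigma_{pp}\simeq2\pi\beta(0)^2\,Y^2,\qquad \sigma_{\gamma p}\simeq2\pi n\,Y^3\!\int_0^\infty\!\beta^2dx,\qquad \sigma_{\gamma\gamma}\simeq2\pi n^2\,Y^4\!\int_0^\infty\!x\beta^2dx . \tag{11}$$

*The ratio $R$ has a limit $R_\infty>1/2$, independent of $n$. If $E$ is concave, then*

$$\tfrac12<R_\infty\le\tfrac34 . \tag{12}$$

*Every value in this range occurs, and $3/4$ occurs only when $\beta$ is linear on its support.*

Let $G$ be the bracket in Eq. (2). It obeys

$$0\le G\le\min(2,|\chi|),\qquad |G-1|\le e^{-\chi^{\rm I}} .$$

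Where $l_i+l_j+b>2cY/\epsilon$, Eq. (10) bounds $G$ by a constant times $e^{-\epsilon(l_i+l_j+b)/2}$. The weights grow only linearly, so this region contributes nothing as $Y\to\infty$.

In the remaining region put $l_i=Yx_i$ and $b=Yz$. Each photon weight, divided by $Y$, converges weakly to $n\,dx_i$. For any $\delta>0$, Eq. (9) shows that $G\to1$ uniformly where $E\ge\delta$, and $G\to0$ uniformly where $E\le-\delta$. The limiting measure of the set $|E|\le\delta$ tends to zero with $\delta$, because $E$ vanishes for at most one $z$ at each $x$.

We may therefore replace $2\int G\,d^2\vec b$ by $2\pi Y^2\beta^2(x_i+x_j)$. Integrating over zero, one or two photon variables gives Eq. (11). In the last case we use $\int\!\!\int\beta^2(x+x')\,dx\,dx'=\int x\beta^2dx$.

For the bounds we use a crossing argument of the kind familiar from Berwald's inequality [13]. Normalize $\beta(0)=1$ and set $I=\int\beta^2dx$, so that

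$$R_\infty=\frac{1}{I^2}\int x\beta^2dx .$$

The function $\beta^2-\theta(I-x)$ has zero integral. It is non-positive for $x<I$ and non-negative for $x>I$. It does not vanish almost everywhere, since $\beta$ is continuous. Multiplying by $x-I$ and integrating gives $\int x\beta^2dx>I^2/2$.

If $E$ is concave, the set $E>0$ is convex, so $\beta$ is concave on its support $[0,x_0]$. Thus $\beta\ge1-x/x_0$ there, which gives $x_0\le3I$. Compare $\beta$ with $\beta_c=\max(0,\,1-x/3I)$, for which

$$\int\beta_c^2\,dx=I,\qquad \int x\beta_c^2\,dx=\tfrac34I^2 .$$

The difference $\beta-\beta_c$ is concave on $[0,x_0]$, vanishes at $x=0$, and is non-positive beyond $x_0$. It is therefore non-negative up to some $x_*$ and non-positive afterwards. Integrating $(x-x_*)(\beta^2-\beta_c^2)\le0$ gives $R_\infty\le3/4$, with equality only for $\beta=\beta_c$.

Finally, take

$$\chi_{ij}=i\exp\left[\Delta Y-\eta(l_i+l_j)-Y(b/Y)^q\right],\qquad q\ge1,\ \eta>0 .$$

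This satisfies Eqs. (9) and (10) with the concave exponent $E=\Delta-\eta x-z^q$. It gives $R_\infty=(q+2)/(2q+2)$, which covers the range (12) and completes the proof.

Concavity is automatic for a saddle-point exponent of the form $\inf_\omega[\omega-\eta(\omega)x-\mu(\omega)z]$. Two standard cases can be checked directly. In both we take $g_i\propto e^{-\eta l_i}$, where color transparency corresponds to $\eta=1$.

The first is the dipole overlap $W\propto(\mu b)^3K_3(\mu b)$ of Ref. [3], multiplied by $g_ig_je^{\Delta Y}$ and folded with arbitrary normalized densities of bounded size for the two states. Since $\ln W=-\mu b+O(\ln(2+\mu b))$, we have $E=\Delta-\eta x-\mu z$. Hence

$$\sigma_{\gamma\gamma}\simeq\frac1{12}\left(\frac{n\Delta}{\eta}\right)^2\sigma_{pp}\,\ln^2s\simeq\frac34\,\frac{\sigma_{\gamma p}^2}{\sigma_{pp}} . \tag{13}$$

The second is the Gaussian Regge eikonal,

$$\chi_{ij}=i\,g_ig_j\,e^{\Delta Y}\,\frac{e^{-b^2/4B}}{B},\qquad B=B_i+B_j+\alpha'Y ,$$

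with $\alpha'>0$ and bounded $B_i\geq0$. Here $E=\Delta-\eta x-z^2/4\alpha'$ and $R_\infty=2/3$.

Inserting $\sigma_{pp}\propto Y^2$ and $\sigma_{\gamma p}\propto Y^3$ into the relation of Ref. [6], with its remainder dropped, would always give $3/4$. Result (C) shows that for concave exponents this is an upper limit. Unless $\beta$ is linear, the remainder contributes at leading order and is negative.

At LEP energies we return to Eq. (3), with a one-state proton and delays $y_i\ge0$. Then $\sigma_{\gamma p}=m_\gamma*\sigma_{pp}$ and $\sigma_{\gamma\gamma}=m_\gamma*\sigma_{\gamma p}$. Suppose that $\sigma_{\gamma p}\le N\sigma_{pp}$ at all energies up to $Y$. Convolving with the positive measure $m_\gamma$ gives

$$\sigma_{\gamma\gamma}(Y)\le N\sigma_{\gamma p}(Y)\le N^2\sigma_{pp}(Y), \tag{14}$$

whatever the spectrum of the photon.

For $\sigma_{pp}$ we use Fit 1 of Ref. [5], which contains no $\gamma\gamma$ data, and neglect its errors:

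$$\sigma_{pp}=\left\{37.2+0.304\left[\ln^2(s/34.3)-\pi^2/4\right]+38.9/\sqrt s\right\}{\rm mb},$$

with $s$ in GeV$^2$. The HERA values of $\sigma_{\gamma p}$ are $165\pm11\ \mu$b at 200 GeV and $174\pm13\ \mu$b at 209 GeV [14]. Their weighted mean gives $N=(3.25\pm0.16)\times10^{-3}$.

We assume that the ratio is no larger at lower energies. The constant ratio fitted above 10 GeV in Ref. [5] is indeed smaller, $2.86\times10^{-3}$. Below that energy the assumption is a condition on the model.

The table compares Eq. (14) with the L3 data [1]. The data errors combine the statistical, relative experimental and 5% scale uncertainties.

| $\sqrt s$ (GeV) | Upper limit (nb) | L3, PHOJET (nb) | L3, PYTHIA (nb) |
|---|---|---|---|
| 54.8 | $457\pm46$ | $375\pm20$ | $449\pm24$ |
| 80.2 | $478\pm48$ | $421\pm24$ | $519\pm29$ |
| 120.4 | $506\pm51$ | $483\pm49$ | $661\pm66$ |
| 158.7 | $527\pm53$ | $532\pm80$ | $936\pm140$ |

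The PHOJET values are compatible with the limit. The last two PYTHIA values exceed it by 1.9 and 2.7 standard deviations, with partly correlated errors. This is a preference rather than an exclusion. It agrees with the conclusion of Ref. [5], but no longer assumes Eq. (1).

We have also examined the dependence of (A) on the rule $A_{ij}=r_ir_j$. When Gaussian densities are folded, it is the squared radii that add. The identity then becomes an inequality.

**(D)** *In Eq. (4) let $A_{ij}=(r_i^2+r_j^2)/2$, with bounded radii and with $\int g^\kappa dw_A<\infty$ for $0<\kappa<1$. Then, for any photon and proton spectra,*

$$\tilde\sigma_{\gamma\gamma}(\omega)\,\tilde\sigma_{pp}(\omega)\le\tilde\sigma_{\gamma p}(\omega)^2,\qquad0<\omega<\Delta . \tag{15}$$

Put $\kappa=\omega/\Delta$. Rescaling $b$ and shifting $Y$ shows that the pair $(i,j)$ contributes $(g_ig_j)^\kappa A_{ij}^{1-\kappa}\,\tilde\sigma_0(\omega)$ to the transform. Let $\rho_A$ be the distribution of $v=r^2/2$ under the normalized weight $g^\kappa dw_A$. The normalizations cancel in Eq. (15), which becomes $K_{\gamma\gamma}K_{pp}\le K_{\gamma p}^2$, with

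$$K_{AB}=\int(v+v')^{1-\kappa}\,d\rho_A(v)\,d\rho_B(v') .$$

We use the standard representation [15]

$$v^{1-\kappa}=\frac{1-\kappa}{\Gamma(\kappa)}\int_0^\infty\left(1-e^{-tv}\right)t^{\kappa-2}\,dt .$$

With $L_A(t)=\int e^{-tv}d\rho_A$, it gives

$$K_{\gamma\gamma}+K_{pp}-2K_{\gamma p}=-\frac{1-\kappa}{\Gamma(\kappa)}\int_0^\infty\left(L_\gamma-L_p\right)^2t^{\kappa-2}\,dt\le0 .$$

Therefore $K_{\gamma\gamma}K_{pp}\le\frac14(K_{\gamma\gamma}+K_{pp})^2\le K_{\gamma p}^2$, as claimed. On each of these energy averages, additive radii can only lower $\sigma_{\gamma\gamma}$ relative to the prediction of Eq. (5).

Results (A)–(D) are exact statements about eikonal models, not theorems of QCD. In particular, Eq. (9) requires an interaction range that stays finite when both states are small. It also excludes the evolution effects that have been argued to slow the rise of $\sigma_{\gamma p}$ to $\ln^{5/2}s$ [16]. The limit (12) is approached only when the continuum dominates $\sigma_{\gamma p}$, far above LEP energies.
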